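\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumitem}

\def\d{\mathrm{d}}
\def\C{{\mathbb{C}}}
\def\E{{\mathbb{E}}}
\def\H{{\mathbb{H}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\def\beps{\bar\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{innercondition}{Condition}
\newenvironment{condition}[1]
 {\renewcommand\theinnercondition{#1}\innercondition}
 {\endinnercondition}
\numberwithin{equation}{section}

\title[Functional convergence of Crump--Mode--Jagers forests]{Height and contour processes of Crump--Mode--Jagers forests: necessary and sufficient conditions for functional convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

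\begin{document}

\begin{abstract}
In a Crump--Mode--Jagers (CMJ) forest, the life length of an individual and its ages at childbearing have an arbitrary joint law. Schertzer and Simatos proved that, when edges are short, the height and contour processes converge in the sense of finite-dimensional distributions, and they observed that functional convergence may fail. We determine exactly when it holds.

We first estimate the quantiles of the height of every critical or subcritical CMJ tree, up to absolute constants. For any triangular array whose genealogy converges to a L\'evy forest, we deduce (1) an explicit necessary and sufficient condition for the height process to have a continuous functional limit, (2) that every such limit is a multiple of the genealogical one, and (3) the corresponding criterion for the contour process. The same tools prove the functional convergence conjectured by Schertzer and Simatos in the binary, homogeneous universality class.
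\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Galton--Watson forests and L\'evy trees}
Let $\cH(n)$ be the generation of the $n$th individual, in depth-first order, of a critical or subcritical Galton--Watson forest whose offspring distribution may depend on a parameter $p$. By the work of Aldous~\cite{Aldous}, Le Gall and Le Jan~\cite{LGLJ} and Duquesne and Le Gall~\cite{DLG}, the process $\cH([pt])$, suitably normalized, converges under broad assumptions to a continuous process $\cH_\infty$ which codes a forest of L\'evy trees. The convergence is functional. This is what gives access to extinction times and to the convergence of the trees as compact metric spaces.

\subsection{Crump--Mode--Jagers forests}
In a CMJ forest the individuals carry i.i.d.\ copies of a pair $(V^*,\cP^*)$, where $V^*$ is a life length and the point measure $\cP^*$ lists the ages at childbearing. The chronological height $\H(n)$ is the birth time of the $n$th individual, and the chronological contour process $\C$ goes around the forest at unit speed.

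Schertzer and Simatos~\cite{SS1} studied these processes when edges are short, which for a fixed law means that $\alpha=\E\int s\,\cP^*(\d s)$ and $\beta=\E(V^*)$ are finite. Their main results say that $\H$ and $\C$, rescaled, converge to $\alpha\cH_\infty$ and $\alpha\cH_\infty(\,\cdot\,/2\beta)$ in the sense of finite-dimensional distributions. They cover triangular arrays. Section~8 of~\cite{SS1} gives examples in which all the assumptions hold but the processes are not tight, and leaves open which further conditions are needed. In the two other universality classes studied in~\cite{SS2,SS3}, the convergence of $\H$ and $\C$ is again finite-dimensional.

\subsection{Functional scaling limits}
Our main result, Theorem~\ref{thm:H}, assumes only the convergence of the genealogy. It shows that the rescaled height processes are tight with continuous limit points if and only if three explicit conditions hold:
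\begin{enumerate}
\item no birth occurs at a macroscopic age;
\item a deterministic quantity $\Lambda$, which measures how many moderately long edges can be put end to end, is negligible;
\item a truncated mean age at childbearing $\alpha_p$ stays bounded.
\end{enumerate}
The chronological height is then uniformly close to $\alpha_p$ times the genealogical height. Thus shortness of the edges is a consequence of having a continuous functional limit. Theorem~\ref{thm:C} gives the criterion for the contour process. Theorem~\ref{thm:fdd} removes several technical assumptions from the finite-dimensional results of~\cite{SS1}, which remain the relevant ones when tightness fails.

Condition (2) cannot be dropped: in Section~\ref{sec:examples} it produces a threshold at edge length $\sqrt p/\log\log p$, on the space scale $\sqrt p$. For a fixed law, however, it follows from (1). For instance, if the offspring distribution is critical with finite variance and $\alpha,\beta<\infty$, then
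\[ p^{-1/2}\,\C(p\,\cdot) \text{ converges in the functional sense} \iff \P(V^*>x)=o(x^{-2}), \]
whatever the dependence between life length, number of children and ages at childbearing. Section~\ref{sec:fixed} also treats stable genealogies and trees conditioned on their size, and proves the conjecture made in~\cite[Section~2.4]{SS3}, where the limit has jumps.

\subsection{Related work}
The closest functional results concern a size-conditioned Galton--Watson tree with a fixed offspring law, and i.i.d.\ edge lengths independent of the tree. There, the absence of a macroscopic edge is necessary and sufficient for functional convergence. This is due to Janson and Marckert~\cite[Theorem~8]{JM} for offspring laws with exponential moments, and to Marzouk~\cite[Theorem~2]{Marzouk} in the stable domain of attraction; both also allow signed displacements. For positive lengths, Corollary~\ref{cor:cond} removes the independence assumptions.

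Centered displacements, which live on a different scale, are studied in~\cite{ADGM} with dependence on the degree and in~\cite{DR} for genealogies converging to L\'evy trees. Degree-dependent lengths also arise for decorated stable trees~\cite{SSS,Stufler}. The critical role of the tail of $V^*$ for a fixed law is classical in the study of the population size and the survival probability; see Vatutin~\cite{Vatutin} and Topchii~\cite{Topchii}.

\subsection{Technical challenges}
The proofs in~\cite{JM,Marzouk} use Kolmogorov's criterion conditionally on the tree, together with H\"older estimates on its height process. Here the ages depend on the tree, and a general triangular array comes with no H\"older estimate. We reduce tightness instead to a bound on the probability that one tree is tall (Proposition~\ref{prop:line}). This step uses two standard tools, the many-to-one formula~\cite{Shi} and stopping lines~\cite{Jagers}.

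The main work is then Theorem~\ref{thm:height}, which bounds the height of an arbitrary CMJ tree from both sides by the same expression. Its upper bound comes from a supersolution of the usual integral equation for the tail of the height. The slowly varying majorant used to build it is borrowed from the frequency envelopes of Tao~\cite{Tao}.

\subsection{Perspectives}
Our criteria concern continuous limits. Among limits with jumps we only treat the class of~\cite{SS3}. Since Theorem~\ref{thm:height} holds for every critical or subcritical law, it may be useful for the remaining ones.

\section{Height and contour processes}

\subsection{Notation}
We follow~\cite{SS1}; statement numbers and hypotheses quoted from that paper are those of its arXiv version of June 2015. We write $[x]$ for the integer part and $\Rightarrow$ for weak convergence, in the Skorohod $J_1$ topology for processes. A sequence of processes is \emph{C-tight} if it is tight and all its limit points are continuous.

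A \emph{stick} is a pair $(V,\cP)$, where $V>0$ and $\cP$ is a finite point measure on $(0,V]$. We write $|\cP|$ for its mass and $\pi(\cP)$ for its largest atom, with $\pi(0)=0$. The sticks $\omega_n=(V_n,\cP_n)$, $n\ge0$, are i.i.d.\ copies of $(V^*,\cP^*)$, and $\theta_m$ is the shift which deletes the first $m$ of them. Put $\xi=|\cP^*|$ and $\pi^*=\pi(\cP^*)$. We always assume that
\[ \E(\xi)\le 1 \quad\text{and}\quad \P(\xi=1)<1 . \]

\subsection{Chronological and genealogical processes}
Individual $n$ carries the stick $\omega_n$. Individuals are ranked in depth-first order, and the children of an individual are visited from the last born to the first born. Each root is born at time $0$. We write $\H(n)$ for the birth time of $n$ and $\cH(n)$ for its generation, so that $\cH$ is the process $\H$ of the sticks $(1,|\cP_n|\delta_1)$.

The Lukasiewicz path is $S(n)=\sum_{k<n}(|\cP_k|-1)$. Recall that $k\le n$ is $n$ or an ancestor of $n$ if and only if $S(k)=\min_{[k,n]}S$, and that the individuals $0,\dots,n$ belong to the first $1-\min_{[0,n]}S$ trees. For $m\le n$ we have~\cite[Lemma~6.3]{SS1}
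\begin{equation}\label{eq:R}
R(m,n):=\H(n)-\min_{[m,n]}\H=\H(n-m)\circ\theta_m .
\end{equation}
Indeed, the trees of the shifted forest are grafted on the original forest at non-increasing heights. Thus $R(m,n)$ is non-increasing in $m$ and has the law of $\H(n-m)$. In particular $\H(k)$ is stochastically non-decreasing in $k$.

Let $\cV(n)=V_0+\dots+V_n$, $\cV(-1)=0$ and $K_n=2\cV(n-1)-\H(n)$. On $[K_n,K_{n+1}]$ the contour process $\C$ climbs at unit speed from $\H(n)$ to $\H(n)+V_n$, and then descends at unit speed to $\H(n+1)$.

\subsection{The branching mechanism}
For $u\in[0,1]$ and integers $j\ge0$, define
\[ \Psi(u)=\E\big[(1-u)^\xi\big]-1+u \quad\text{and}\quad \psi(j)=\Psi(2^{-j}). \]

\begin{lemma}\label{lem:Psi}
On $(0,1]$, the function $\Psi(u)/u$ is positive, non-decreasing and at least $1-\E(\xi)$, while $\Psi(u)/u^2$ is non-increasing. In particular $\psi(j+k)\le2^{-k}\psi(j)$. Moreover,
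\begin{equation}\label{eq:tail-xi}
\P(\xi\ge 1/u)\le u\,\E(\xi;\xi\ge1/u)\le4\Psi(u),\qquad 0<u\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi(0)=0$ and $\Psi'(0)=1-\E(\xi)$. The function $\Psi'$ is non-decreasing and concave, and it is strictly increasing if $\E(\xi)=1$. This gives the first assertions. Next, $\Psi(u)\ge\E\phi(\xi)$ with $\phi(k)=(1-u)^k-1+uk$. The function $\phi$ is convex, vanishes at $0$ and $1$, and $\phi(1/u)\ge1/4$. So $\phi\ge0$ on the integers and $\phi(k)\ge uk/4$ for $k\ge1/u$.
\end{proof}

\section{The height of a Crump--Mode--Jagers tree}

\subsection{A two-sided estimate}
Let $M$ be the largest birth time in one tree. Define
\[ q(x)=\P(M>x),\ x\in\R, \qquad h(n)=\inf\{x\ge0: q(x)\le2^{-n}\},\ n\ge0 . \]
Then $q(x)\le 2^{-n}$ for $x\ge h(n)$, and $q(x)\ge2^{-n}$ for $x<h(n)$.

Two mechanisms make a tree tall. The first is the use of unusually long edges. For integers $0\le i<j$, let
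\begin{equation}\label{eq:ell}
\ell(i,j)=\inf\Big\{y\ge0:\ \E\big[1\wedge 2^{-i}\cP^*(y,\infty)\big]\le\psi(j)\Big\}.
\end{equation}
Informally, among $2^j$ trees, $\ell(i,j)$ is the length of the longest edge leading to a subtree as tall as the tallest of $2^i$ trees. Put $\Lambda(0)=0$ and
\begin{equation}\label{eq:Lambda}
\Lambda(n)=\max\Big\{\sum_{k=1}^r\ell(j_{k-1},j_k):\ r\ge1,\ 0=j_0<j_1<\dots<j_r=n\Big\}.
\end{equation}
Equivalently, $\Lambda(n)=\max_{i<n}(\Lambda(i)+\ell(i,n))$. Since $\ell(i,j)\le \ell(0,j)$, we get
\begin{equation}\label{eq:Lambda-prop}
\ell(i,j)\le\Lambda(j)-\Lambda(i)\le\sum_{k=i+1}^j\ell(0,k),\qquad \ell(0,k)=\inf\{y\ge0:\P(\pi^*>y)\le\psi(k)\}.
\end{equation}
The second mechanism is the accumulation of ordinary edges. For $j\ge1$, let
\begin{equation}\label{eq:d}
d(j)=\inf\Big\{y>0:\ \E\Big[\int\Big(1\wedge\frac sy\Big)\cP^*(\d s);\ \xi\le2^j\Big]\le2^j\psi(j)\Big\}.
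\end{equation}
All these numbers are finite. The inequality in~\eqref{eq:ell} holds for every $y\ge\ell(i,j)$, and the one in~\eqref{eq:d} for every positive $y\ge d(j)$.

\begin{theorem}\label{thm:height}
Let $\Gamma(n)=\Lambda(n)+d(1)+\dots+d(n)$. For every $n\ge1$,
\[ \Gamma(n)\le245\,h(n+6) \quad\text{and}\quad h(n)\le3072\,\Gamma(n+4). \]
\end{theorem}

The proof starts from the decomposition at the root, which reads
\begin{equation}\label{eq:q}
1-q(x)=\E\prod_{s\in\cP^*}\big(1-q(x-s)\big),\qquad x\ge0,
\end{equation}
where atoms are repeated according to their multiplicity. For a non-increasing function $w:\R\to[0,1]$, set
\[ Z_w(x)=\int\big(w(x-s)-w(x)\big)\,\cP^*(\d s). \]

\begin{lemma}\label{lem:compare}
\textnormal{(i)} If $q(x)\le1/2$, then $\E[1\wedge Z_q(x)]\le12\,\Psi(q(x))$.

\textnormal{(ii)} If $w=1$ on $(-\infty,0)$ and $\E[1\wedge Z_w(x)]\le\Psi(w(x))$ for all $x\ge0$, then $q\le w$.
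\end{lemma}

\begin{proof}
(i) Put $u=q(x)$. Since $1-q(x-s)\le(1-u)e^{-(q(x-s)-u)}$, equation~\eqref{eq:q} gives
\[ \Psi(u)=\E\Big[(1-u)^\xi-\prod_{s\in\cP^*}(1-q(x-s))\Big]\ge\tfrac12\,\E\big[(1-u)^\xi\,(1\wedge Z_q(x))\big]. \]
This settles the case $u=0$. Otherwise $(1-u)^\xi\ge1/4$ on $\{\xi\le1/u\}$, and the complement of this event has probability at most $4\Psi(u)$ by~\eqref{eq:tail-xi}.

(ii) We have $(1-w(x))^\xi-\prod_s(1-w(x-s))\le1\wedge Z_w(x)$. The assumption therefore implies $1-\E\prod_s(1-w(x-s))\le w(x)$ for $x\ge0$. By induction on $k$, the probability that someone in generations $0,\dots,k$ is born after time $x$ is at most $w(x)$. Let $k\to\infty$.
\end{proof}

\subsection{Proof of the lower bound on $h$}
Let $i<j$ and $x=h(j+4)$. If $s>x-h(i)$, then $q(x-s)-q(x)\ge2^{-i}-2^{-j-4}\ge\frac{31}{32}2^{-i}$. By Lemma~\ref{lem:compare}(i),
\[ \E\big[1\wedge2^{-i}\cP^*(x-h(i),\infty)\big]\le\tfrac{32}{31}\cdot12\,\psi(j+4)\le\psi(j). \]
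Hence $\ell(i,j)\le h(j+4)-h(i)$. Summing along a chain in~\eqref{eq:Lambda}, we obtain
\[ \Lambda(n)\le h(n)+\sum_{j=1}^n\big(h(j+4)-h(j)\big)\le5h(n+4). \]

Now fix $j\ge1$ and $y>0$. Let $f=(q\wedge2^{-j})\vee2^{-j-1}$ and $J=[h(j),h(j+1)+y]$. The function $f$ equals $2^{-j}$ before $h(j)$ and $2^{-j-1}$ after $h(j+1)$, so
\[ \int_J\big(f(x-s)-f(x)\big)\d x\ge\int_J\big(f(x-(s\wedge y))-f(x)\big)\d x=2^{-j-1}(s\wedge y). \]
On $\{\xi\le2^j\}$ we have $Z_f(x)\le1\wedge Z_q(x)$. The part of $J$ beyond $h(j+6)$ has length at most $y$. Integrating Lemma~\ref{lem:compare}(i) over $J$ thus gives
\[ 2^{-j-1}\,\E\Big[\int(s\wedge y)\cP^*(\d s);\ \xi\le2^j\Big]\le12\,\psi(j)\Big(h(j+6)-h(j)+\frac y{64}\Big). \]
Since $24(\frac1{40}+\frac1{64})<1$, it follows that $d(j)\le40(h(j+6)-h(j))$. Hence $d(1)+\dots+d(n)\le240\,h(n+6)$, and the first inequality of the theorem follows. \qed

\subsection{Proof of the upper bound on $h$}
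Fix $\epsilon>0$. For $1\le r\le n+4$ and $1\le j\le n$, let
\begin{gather*}
b_r=\Gamma(r)-\Gamma(r-1)+\big(\Lambda(n+4)+\epsilon\big)\mathbf 1_{\{r=n+4\}},\\
\Delta_j=512\sum_{r=1}^{n+4}2^{-|r-j|}b_r,\qquad x_j=\Delta_1+\dots+\Delta_j,\qquad x_0=0 .
\end{gather*}
The $\Delta_j$ are positive, and the ratio of two consecutive ones lies in $[1/2,2]$. Also $x_n\le3072\,\Gamma(n+4)+1536\,\epsilon$. Let $w$ be the continuous function with $w(x_j)=2^{-j}$ for $0\le j\le n$ which is affine between these points and constant on each side of $[0,x_n]$. We show that $w$ satisfies the assumption of Lemma~\ref{lem:compare}(ii). This gives $h(n)\le x_n$, and the result follows as $\epsilon\to0$.

We have $Z_w(0)=0$, and $Z_w(x)\le Z_w(x_n)$ for $x>x_n$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\E[1\wedge Z_w(x)]\le\psi(j)\quad\text{for } x\in(x_{j-1},x_j],\ 1\le j\le n .
\end{equation}
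Put $y=\Delta_j/16$. We split the integral $Z_w(x)$ according to the age $s$, and use the subadditivity of $z\mapsto1\wedge z$.

\smallskip
\noindent\textit{Ages $s\le y$.} The interval $[x-y,x]$ meets at most the $j$th and $(j-1)$st affine pieces of $w$, so the slope of $w$ there is at most $4\cdot2^{-j}/\Delta_j$ in absolute value. Hence $w(x-s)-w(x)\le2^{-j-2}s/y$. Moreover $y\ge2b_{j+4}\ge d(j+4)$. By~\eqref{eq:d} and~\eqref{eq:tail-xi}, these ages contribute at most
\[ 2^{-j-2}\,2^{j+4}\psi(j+4)+\P(\xi>2^{j+4})\le8\psi(j+4)\le\psi(j)/2 . \]

\smallskip
\noindent\textit{Ages $2^ky<s\le2^{k+1}y$, where $0\le k<n-j$.} Let $i\le j-1$ be the largest index with $x_i\le x-2^{k+1}y$, and let $i=0$ if there is none. Then $w(x-s)\le2^{-i}$. We claim that
\[ x_j-x_i\le3(\Delta_j+2^{k+1}y)\le54\cdot2^ky . \]
This is clear if $i=j-1$. Otherwise $x_j-x_{i+1}\le\Delta_j+2^{k+1}y$ by the choice of $i$, and $\Delta_{i+1}\le2\Delta_{i+2}\le2(x_j-x_{i+1})$, which proves the claim. By~\eqref{eq:Lambda-prop},
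\[ \ell(i,j+k+4)\le\sum_{r=i+1}^jb_r+\sum_{r=j+1}^{j+k+4}b_r\le\frac{x_j-x_i}{512}+\frac{2^{k+4}\Delta_j}{512}\le2^ky . \]
These ages therefore contribute at most $\E[1\wedge2^{-i}\cP^*(2^ky,\infty)]\le\psi(j+k+4)$.

\smallskip
\noindent\textit{Ages $s>2^{n-j}y$.} We have $2^{n-j}y\ge2b_{n+4}\ge\ell(0,n+4)$. So these ages contribute at most $\P(\pi^*>2^{n-j}y)\le\psi(n+4)$.

\smallskip
The total is at most $\psi(j)/2+\sum_{k\ge0}\psi(j+k+4)\le\frac58\psi(j)$, which proves~\eqref{eq:goal}. \qed

\subsection{Comparison with the genealogical height}
Let $\bar h$ and $\bar d$ be the quantities $h$ and $d$ associated with the measure $\xi\delta_1$.

\begin{corollary}\label{cor:height}
There is an absolute constant $C$ such that, with $\tau=\E\int s\,\cP^*(\d s)<\infty$,
\[ h(n)\le C\big(\Lambda(n+4)+\tau\,\bar h(n+10)\big),\qquad n\ge1 . \]
\end{corollary}

\begin{proof}
Let $m_j=\E(\xi;\xi\le2^j)$. If $m_j\le2^j\psi(j)$, then $d(j)=0$. Otherwise $\bar d(j)=m_j/(2^j\psi(j))$ and $d(j)\le\tau/(2^j\psi(j))$, while Lemma~\ref{lem:Psi} gives
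\[ 1=(1-\E\xi)+m_j+\E(\xi;\xi>2^j)\le m_j+5\cdot2^j\psi(j)\le6m_j . \]
In both cases $d(j)\le6\tau\bar d(j)$. Now apply the second inequality of Theorem~\ref{thm:height} to $\cP^*$ and the first one to $\xi\delta_1$.
\end{proof}

\section{Functional convergence of the height process}

\subsection{Probabilistic set-up}
The stick $(V^*_p,\cP^*_p)$ now depends on $p$. The objects derived from its law receive a subscript $p$, and the dependence of $\P$ on $p$ is left implicit. Given positive sequences $(\eps_p)$ and $(\beps_p)$, we put $a_p=p\beps_p$, $n_p=[\log_2a_p]$ and
\[ S_p(t)=\frac{S([pt])}{a_p},\quad \cH_p(t)=\beps_p\cH([pt]),\quad \H_p(t)=\eps_p\H([pt]),\quad \C_p(t)=\eps_p\C(pt). \]

\begin{condition}{G}
We have $\beps_p\to0$ and $a_p\to\infty$. Moreover $S_p\Rightarrow S_\infty$, a L\'evy process with infinite variation, and $\cH_p\Rightarrow\cH_\infty$, a continuous process with $\P(\cH_\infty(t)>0)=1$ for every $t>0$.
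\end{condition}

This condition only involves the law of $\xi_p$. It is part of the assumptions of~\cite[Theorem~5.2]{SS1}, and~\cite[Theorem~2.3.1]{DLG} gives sufficient conditions for it. We will use the fact that a spectrally positive L\'evy process with infinite variation immediately enters both $(0,\infty)$ and $(-\infty,0)$; see~\cite[Chapter~VII]{Bertoin}. Define
\[ \alpha_p=\frac1{\beps_p}\,\E\Big[\int(1\wedge\eps_ps)\,\cP^*_p(\d s);\ \xi_p\le a_p\Big]. \]

\subsection{Main result}

\begin{theorem}\label{thm:H}
Assume Condition~\textnormal{G}. The sequence $(\H_p)$ is C-tight if and only if:
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{A1} $p\,\P(\eps_p\pi^*_p>\eta)\to0$ for every $\eta>0$;
\item\label{A2} $\eps_p\Lambda_p(n_p)\to0$;
\item\label{A3} $\sup_p\alpha_p<\infty$.
\end{enumerate}
In this case, for every $t\ge0$,
\begin{equation}\label{eq:H}
\sup_{s\le t}\big|\H_p(s)-\alpha_p\cH_p(s)\big|\Rightarrow0 .
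\end{equation}
In particular, $\H_p$ converges weakly to a continuous process if and only if~\ref{A1} and~\ref{A2} hold and $\alpha_p$ has a finite limit $\alpha$, and then $(\cH_p,\H_p)\Rightarrow(\cH_\infty,\alpha\cH_\infty)$.
\end{theorem}

The following test is often easier to check.

\begin{corollary}\label{cor:integral}
Under Condition~\textnormal{G}, both~\ref{A1} and~\ref{A2} hold as soon as
\begin{equation}\label{eq:integral}
\int_0^1\log\big(1+p\,\P(\eps_p\pi^*_p>x)\big)\,\d x\to0 .
\end{equation}
\end{corollary}

Condition~G is in force in the rest of this section.

\subsection{Preliminary results}
By the definition of $h_p$, the following two properties are equivalent:
\begin{equation}\label{eq:T}
\lim_{k\to\infty}\limsup_{p\to\infty}\eps_ph_p(n_p-k)=0;\qquad
\limsup_{p\to\infty}a_p\P(\eps_pM>\eta)<\infty\ \text{ for all }\eta>0 .
\end{equation}

\begin{lemma}\label{lem:G}
\textnormal{(i)} For large $p$, $p\,\psi_p(n_p)$ is bounded away from $0$ and $\infty$.

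\textnormal{(ii)} If $(\H_p)$ is C-tight, then~\eqref{eq:T} holds. In particular, \eqref{eq:T} holds for the genealogical tree, with $\beps_p$ and $\bar h_p$ in place of $\eps_p$ and $h_p$.
\end{lemma}

\begin{proof}
(i) Let $\sigma$ be the size of one tree and $1-u_p=\E(e^{-\sigma/p})$. Decomposing at the root gives $\Psi_p(u_p)=(1-u_p)(e^{1/p}-1)$. Also $(1-u_p)^{[a_p]}=\E(e^{-T_p/p})$, where $T_p$ is the hitting time of $-[a_p]$ by $S$. Since $S_p\Rightarrow S_\infty$, there are $\delta,t>0$ such that $\P(T_p>\delta p)$ and $\P(T_p\le tp)$ stay bounded away from $0$. Hence $a_pu_p$ is bounded away from $0$ and $\infty$, and $\Psi_p(u_p)\sim1/p$. Lemma~\ref{lem:Psi} allows us to replace $u_p$ by $2^{-n_p}$.

(ii) Given $\eta$, choose $\delta$ with $\limsup_p\P(\sup_{[0,\delta]}\H_p>\eta)<1/4$. Then choose $x>0$ with $\P(\inf_{[0,\delta]}S_\infty<-x)>3/4$. For large $p$, with probability at least $1/2$, the first $[xa_p]$ trees are explored by step $p\delta$ and contain no birth after time $\eta/\eps_p$. So $(1-\P(\eps_pM>\eta))^{[xa_p]}\ge1/2$, which gives~\eqref{eq:T}.
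\end{proof}

The next result passes from one line of descent to all of them. Suppose that, for each $p$, a stick with $\xi$ children determines two non-negative weights $y_i,z_i$ for its $i$th child, $1\le i\le\xi$. Let $B(v)$ and $B'(v)$ be the sums of the weights $y$ and $z$ along the ancestral line of an individual $v$. Let $(Y_k,Z_k)$ be i.i.d.\ with law $\E\big[\sum_{i\le\xi_p}\delta_{(y_i,z_i)}\big]/\E(\xi_p)$.

\begin{prop}\label{prop:line}
Assume that for all $\eta,L>0$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $p\,\P(\max_{i\le\xi_p}|y_i-z_i|>\eta)\to0$;
\item $\max_{k\le L/\beps_p}\big|\sum_{i\le k}(Y_i-Z_i)\big|\Rightarrow0$;
\item the probability that $B\vee B'$ exceeds $\eta$ somewhere in a given tree is $O(1/a_p)$.
\end{enumerate}
Then $\max_{n\le pt}|B(n)-B'(n)|\Rightarrow0$ for every $t$.
\end{prop}

\begin{proof}
Fix $t$ and $\eta$, and put $D=B-B'$. Let $\Omega_L$ be the event that the individuals $n\le pt$ lie in the first $[La_p]$ trees and in generations at most $L/\beps_p$. By Condition~G, $\liminf_p\P(\Omega_L)\to1$ as $L\to\infty$.

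Call $v$ an \emph{exit} if its generation is at most $L/\beps_p$, $|D(v)|>\eta$, and $|D|\le\eta$ at all its strict ancestors. By the many-to-one formula, the mean number of exits in generation $k$ of a tree is $\E(\xi_p)^k$ times the probability that the walk with steps $Y_i-Z_i$ first leaves $[-\eta,\eta]$ at step $k$. Since $\E(\xi_p)\le1$, (b) shows that the first $[La_p]$ trees contain $o(a_p)$ exits on average.

Whether $v$ is an exit depends only on the sticks of its strict ancestors, so the subtree rooted at an exit is distributed as a whole tree. By (c), with probability tending to one, neither $B$ nor $B'$ increases by more than $\eta$ within the subtree of any of these exits. By (a), with probability tending to one, $|y_i-z_i|\le\eta$ for all children of the individuals $n\le pt$.

On these two events and on $\Omega_L$, an individual $n\le pt$ with $|D(n)|>\eta$ lies in the subtree of an exit $v$, with $|D(v)|\le2\eta$ and $|D(n)-D(v)|\le\eta$. Thus $\max_{n\le pt}|D(n)|\le3\eta$.
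\end{proof}

\subsection{Proof of Theorem~\ref{thm:H} and Corollary~\ref{cor:integral}}

\begin{proof}[Proof of sufficiency]
By~\ref{A1}, there are $\eta_p\in(0,1]$ with $\eta_p\to0$ and $p\P(\eps_p\pi^*_p>\eta_p)\to0$. Give a child born at age $s$ the weights
\[ y=\eps_ps\wedge\eta_p \quad\text{and}\quad z=\alpha_p\beps_p . \]
Then $B'(n)=\alpha_p\beps_p\cH(n)$, and with probability tending to one $B(n)=\eps_p\H(n)$ for all $n\le pt$. So~\eqref{eq:H}, and hence C-tightness, follow once the assumptions of Proposition~\ref{prop:line} are checked. Assumption (a) is clear.

Let $\tau_p=\E\sum_iy_i$. By~\eqref{eq:tail-xi} and Lemma~\ref{lem:G}(i), $\E(\xi_p;\xi_p>a_p)=O(a_p/p)=O(\beps_p)$. Therefore
\[ |\tau_p-\alpha_p\beps_p|\le a_p\P(\eps_p\pi^*_p>\eta_p)+\eta_p\E(\xi_p;\xi_p>a_p)=o(\beps_p). \]
Similarly $1-\E(\xi_p)=O(\beps_p)$ by Lemma~\ref{lem:Psi}. Using~\ref{A3}, we see that $Y_1-Z_1$ has mean $o(\beps_p)$ and variance at most $\eta_p\E(Y_1)=o(\beps_p)$. Kolmogorov's inequality gives (b).

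Assumption (c) holds for $B'$ by Lemma~\ref{lem:G}(ii) and~\ref{A3}. Finally, $B$ is the birth time in the CMJ tree with ages $y_i$. For that tree, the function~\eqref{eq:Lambda} is at most $\eps_p\Lambda_p$. Corollary~\ref{cor:height} shows that its quantiles $\tilde h_p$ satisfy, for fixed $k\ge4$ and large $p$,
\[ \tilde h_p(n_p-k)\le C\big(\eps_p\Lambda_p(n_p)+\tau_p\bar h_p(n_p-k+10)\big). \]
Let $p\to\infty$ and then $k\to\infty$. The right-hand side vanishes by~\ref{A2} and Lemma~\ref{lem:G}(ii), since $\tau_p=O(\beps_p)$. By the equivalence in~\eqref{eq:T}, this is (c) for $B$.
\end{proof}

\begin{proof}[Proof of necessity]
Assume that $(\H_p)$ is C-tight. If $\cP_n\ne0$, then $\H(n+1)-\H(n)=\pi(\cP_n)$. Hence $\eps_p\max_{n<p}\pi(\cP_n)\Rightarrow0$, which is~\ref{A1}.

By~\ref{A1} and Lemma~\ref{lem:G}(i), $\eps_p\ell_p(0,n_p)\to0$. By~\eqref{eq:Lambda-prop} and Theorem~\ref{thm:height},
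\[ \eps_p\Lambda_p(n_p)\le245\,\eps_ph_p(n_p-k+6)+k\,\eps_p\ell_p(0,n_p). \]
Letting $p\to\infty$ and then $k\to\infty$, we get~\ref{A2} from Lemma~\ref{lem:G}(ii).

Suppose that $\alpha_p\to\infty$ along a subsequence. Along it, the scaling sequence $\eps_p/\alpha_p$ still satisfies~\ref{A1} and~\ref{A2}. The corresponding constant $\alpha'_p$ satisfies $|\alpha'_p-1|\le p\P(\eps_p\pi^*_p>1)\to0$. The sufficiency part gives $\H_p(1)/\alpha_p\Rightarrow\cH_\infty(1)>0$. This contradicts the tightness of $(\H_p(1))$ and proves~\ref{A3}.

The last assertion of the theorem follows from~\eqref{eq:H}, because the law of $\alpha\cH_\infty(1)$ determines $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
The integrand is non-increasing in $x$, so~\eqref{eq:integral} implies~\ref{A1}. For large $p$ we have $\psi_p(n_p-k)\ge c2^k/p$ for $0\le k<n_p$, with a constant $c>0$. Then~\eqref{eq:Lambda-prop} gives
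\[ \eps_p\Lambda_p(n_p)\le\int_0^\infty\#\big\{k\ge0:\ c2^k<p\P(\eps_p\pi^*_p>x)\big\}\,\d x . \]
For large $p$ this integrand vanishes on $[1,\infty)$, and it is bounded by a constant multiple of the integrand in~\eqref{eq:integral}.
\end{proof}

\section{Convergence of the contour process}

\subsection{Main results}
The following condition fixes the time scale of the contour.

\begin{condition}{V}
We have $\eps_p\to0$, $p\eps_p\to\infty$ and $\E(V^*_p\wedge\eps_p^{-1})\to\beta\in(0,\infty)$.
\end{condition}

\begin{theorem}\label{thm:C}
Assume Conditions~\textnormal{G} and~\textnormal{V}. The sequence $(\C_p)$ is tight if and only if~\ref{A2} and~\ref{A3} hold and
\begin{equation}\label{eq:V}
p\,\P(\eps_pV^*_p>\eta)\to0\quad\text{for every }\eta>0 .
\end{equation}
In this case $\sup_{s\le t}|\C_p(s)-\alpha_p\cH_p(s/2\beta)|\Rightarrow0$ for every $t\ge0$.
\end{theorem}

Without tightness, we still have the following statement.

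\begin{theorem}\label{thm:fdd}
Assume Conditions~\textnormal{G} and~\textnormal{V}, and that for all $\eta,t>0$:
\begin{enumerate}[label=\textnormal{(B\arabic*)}]
\item\label{B1} $\E(V^*_p;\eps_pV^*_p>\eta)\to0$;
\item\label{B2} $(\H_p(t))$ is tight, and $\lim_{\delta\to0}\limsup_p\P(\H_p(\delta)>\eta)=0$.
\end{enumerate}
Then $\C_p(t)-\H_p(t/2\beta)\Rightarrow0$ for every $t\ge0$. If moreover $\H_p(t)-\alpha\cH_p(t)\Rightarrow0$ for every $t$, then
\[ \inf_{[u,v]}\C_p-\alpha\inf_{[u/2\beta,\,v/2\beta]}\cH_p\Rightarrow0,\qquad0\le u<v . \]
\end{theorem}

The hypotheses of Theorems~5.2 and~5.4 in~\cite{SS1} imply ours, since they make $(V^*_p)$ uniformly integrable. We do not need the convergence of $(V^*_p,\cP^*_p)$ in their Condition~T-C1, their Condition~T-C2, or the uniform integrability of the ages along the spine. An exchangeability argument replaces their triangular renewal theorem.

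\subsection{Proof of Theorem~\ref{thm:C}}
The variance of $V^*_p\wedge\eps_p^{-1}$ is $O(1/\eps_p)=o(p)$. Hence
\begin{equation}\label{eq:LLN}
\frac1p\sum_{n<pt}V_n\wedge\eps_p^{-1}\Rightarrow\beta t\quad\text{locally uniformly in }t .
\end{equation}
If~\eqref{eq:V} holds and $\sup_{[0,t]}\H_p$ is tight for every $t$, it follows that
\begin{equation}\label{eq:K}
K_{[pt]}/p\Rightarrow2\beta t\quad\text{locally uniformly in }t .
\end{equation}

Assume~\ref{A2}, \ref{A3} and~\eqref{eq:V}. Since $\pi^*_p\le V^*_p$, Theorem~\ref{thm:H} applies and~\eqref{eq:K} holds. On $[K_n,K_{n+1}]$ we have $\H(n)\wedge\H(n+1)\le\C\le\H(n)+V_n$, and $\eps_p\max_{n\le pt}V_n\Rightarrow0$. The claimed approximation, and hence tightness, follow from~\eqref{eq:H}, \eqref{eq:K} and the C-tightness of $(\cH_p)$.

Conversely, let $(\C_p)$ be tight. Its paths are continuous, so it is C-tight. Fix $\eta\le1$ and let $n$ be the first index with $\eps_pV_n>\eta$. If $n<p$, then $K_n\le2\sum_{k<p}V_k\wedge\eps_p^{-1}$, and this sum is at most $3\beta p$ with probability tending to one. Starting at time $K_n/p$, the process $\C_p$ increases by $\eta$ during a time $\eta/(p\eps_p)\to0$. So $\P(n<p)\to0$, which is~\eqref{eq:V}.

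Next, $\H_p(t)=\C_p(K_{[pt]}/p)$ and $K_{[pt]}\le2\cV([pt])$, so $\sup_{[0,t]}\H_p$ is tight. Then~\eqref{eq:K} holds, and the same identity shows that $(\H_p)$ is C-tight. Theorem~\ref{thm:H} gives~\ref{A2} and~\ref{A3}. \qed

\subsection{Proof of Theorem~\ref{thm:fdd}}
By~\ref{B1}, $\E(V^*_p)\to\beta$. Truncation at $\eta/\eps_p$ and Chebyshev's inequality, with $\eta$ arbitrarily small, show that $\cV(r_p)/r_p\Rightarrow\beta$ whenever $\liminf_p\eps_pr_p>0$. With~\ref{B2}, this gives $K_{[pu]}/p\Rightarrow2\beta u$ for each $u$.

Fix $t>0$ and put $s=t/2\beta$. For $0<\delta<s/4$, let $m=[p(s-\delta)]$, $m'=[p(s+\delta)]$ and $I=\min_{[m,m']}\H$. Call $X$ \emph{negligible} if $\lim_{\delta\to0}\limsup_p\P(\eps_pX>\eta)=0$ for every $\eta>0$. With probability tending to one $K_m\le pt\le K_{m'}$, and then both $\C(pt)$ and $\H([ps])$ are at least $I$. Moreover $\H([ps])-\H(m)\le R(m,[ps])$ is negligible by~\eqref{eq:R} and~\ref{B2}. For the first assertion, it remains to prove that $\H(m)-I$ and $\C(pt)-\H(m)$ are negligible.

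\smallskip
\noindent\textit{Step 1: the minimum.} Let $0<\delta'<s/2$ and $r=m-[p\delta']$. Suppose that $\min_{[r,m]}S\le\min_{[m,m']}S$. Then $m,\dots,m'$ all lie in the subtree of an individual of $[r,m]$, so $\H(m)-I\le R(r,m)$. The lower limit of the probability of this event is at least
\[ \P\Big(\sup_{[0,\delta']}S_\infty>-\inf_{[0,2\delta]}S'_\infty\Big), \]
where $S'_\infty$ is an independent copy of $S_\infty$. This tends to $1$ as $\delta\to0$. Since $\eps_pR(r,m)$ has the law of $\H_p(\delta')$, letting $\delta'\to0$ shows that $\H(m)-I$ is negligible.

\smallskip
\noindent\textit{Step 2: a stopping time.} Let $\nu=\min\{n:2\cV(n)\ge pt\}$ and $k=m'-m$. With probability tending to one $k\le m\le\nu\le m'$, and then $R(m,\nu)\le R(\nu-k,\nu)$. The event $\{\nu=n\}$ is invariant under permutations of $\omega_0,\dots,\omega_{n-1}$. By~\eqref{eq:R},
\[ \P\big(R(\nu-k,\nu)>x,\ \nu\ge k\big)=\sum_{n\ge k}\P(\H(k)>x,\ \nu=n)\le\P(\H(k)>x). \]
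So $\H(\nu)-\H(m)$ is negligible and $(\eps_p\H(\nu))$ is tight.

By the strong Markov property and Wald's identity, the mean number of visits of $\cV$ to an interval $[b,b+y)$ is at most $2y/\E(V^*_p\wedge y)$. Summing over the values of $\nu$, we get
\[ \P(V_\nu>x)\le\frac{2\,\E(V^*_p;V^*_p>x)}{\E(V^*_p\wedge x)} . \]
Thus $\eps_pV_\nu\Rightarrow0$ by~\ref{B1}.

\smallskip
\noindent\textit{Step 3: a short exploration.} Fix $A>0$ and let $N=[A/\eps_p]$ and $W=\max_{i\le N}(\H(i)+V_i)$. We claim that $\eps_pW\Rightarrow0$. By~\ref{B1}, with probability tending to one $\eps_pV_i\le\eta$ for all $i\le N$. On this event, if $\eps_p\H(n)>3\eta$ for some $n\le N$, then the ancestors of $n$ show that
\[ \sum_{i\le N}\eps_pV_i\,\mathbf 1_{\{\eps_p\H(i)>\eta\}}\ge\eta . \]
As $V_i$ is independent of $\H(i)$, the sum has mean at most $(A+\eps_p)\E(V^*_p)\P(\eps_p\H(N)>\eta)$. This vanishes by~\ref{B2}, because $N=o(p)$. The claim follows.

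\smallskip
\noindent\textit{Step 4: conclusion.} The variable $W\circ\theta_{\nu+1}$ has the law of $W$. Let $U=\H(\nu)+V_\nu+W\circ\theta_{\nu+1}$, so that $\eps_p(U-\H(\nu))\Rightarrow0$. By~\eqref{eq:R}, $\H(n)+V_n\le U$ for $\nu\le n\le\nu+N+1$. Moreover $K_\nu<pt$ and
\[ K_{\nu+N+1}\ge pt+2(V_{\nu+1}+\dots+V_{\nu+N})-U, \]
where $\eps_p(V_{\nu+1}+\dots+V_{\nu+N})\Rightarrow\beta A$. If $A$ is large, then for large $p$ we have $K_{\nu+N+1}\ge pt$ with probability close to one, and in that case $\C(pt)\le U$. Hence $\C(pt)-\H(m)$ is negligible, and the first assertion is proved.

For the second one, let $0\le b<c$, $n=[pc]$ and $m=n-[p(c-b)]$. Applying~\eqref{eq:R} to $\H$ and to $\cH$ gives
\[ \eps_p\min_{[m,n]}\H-\alpha\beps_p\min_{[m,n]}\cH=(\H_p-\alpha\cH_p)(c)-(\H_p-\alpha\cH_p)(c-b)\circ\theta_m\Rightarrow0 . \]
Also $\min_{[m,n]}\H=\inf_{[K_m,K_n]}\C$, with $K_m/p\Rightarrow2\beta b$ and $K_n/p\Rightarrow2\beta c$. For $u>0$, approximate $[u,v]$ from inside and from outside by intervals $[2\beta b,2\beta c]$, and use the C-tightness of $(\cH_p)$. For $u=0$ both infima are zero. \qed

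\section{The non-triangular case}\label{sec:fixed}

In this section the law of $(V^*,\cP^*)$ does not depend on $p$. We assume that $\E(\xi)=1$ and that $\xi$ is in the domain of attraction of a stable law of index $\gamma\in(1,2]$, with normalizing sequence $(a_p)$. Then Condition~G holds~\cite[Theorem~2.3.2]{DLG}, and $\beps_p=a_p/p$ is regularly varying with index $1/\gamma-1$. We refer to~\cite{BGT} for Potter's bounds and Karamata's theorem.

\subsection{Short edges}

\begin{corollary}\label{cor:fixed}
If $(\eps_p)$ is regularly varying with negative index, then the condition $p\P(\eps_p\pi^*>1)\to0$ implies~\ref{A1} and~\ref{A2}. In particular, let $\eps_p=\beps_p$ and $\alpha=\E\int s\,\cP^*(\d s)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(\H_p)$ is C-tight if and only if $\alpha<\infty$ and $p\P(\eps_p\pi^*>1)\to0$. In this case $(\cH_p,\H_p)\Rightarrow(\cH_\infty,\alpha\cH_\infty)$.
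\item If $\beta=\E(V^*)<\infty$, then $(\C_p)$ is tight if and only if $\alpha<\infty$ and $p\P(\eps_pV^*>1)\to0$. In this case
$(\cH_p,\H_p,\C_p)\Rightarrow(\cH_\infty,\alpha\cH_\infty,\alpha\cH_\infty(\,\cdot\,/2\beta))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g(r)=r\P(\eps_r\pi^*>1)$, which tends to $0$. By Potter's bounds there are $A\ge1$, $\rho>0$ and $p_0$ such that $g(r)\le1$ and $\eps_r/\eps_p\ge A^{-1}(p/r)^\rho$ for $p_0\le r\le p$. For $x\in(0,1)$, take $r=[p(x/A)^{1/\rho}]$. If $r\ge p_0$, then $x/\eps_p\ge1/\eps_r$ and
\[ p\P(\eps_p\pi^*>x)\le(p/r)\,g(r)\le2(A/x)^{1/\rho}g(r). \]
If $r<p_0$, the left-hand side is at most $p\le p_0(A/x)^{1/\rho}$. So~\eqref{eq:integral} holds by dominated convergence. The same bound, applied to $V^*$, shows that $p\P(\eps_pV^*>1)\to0$ implies~\eqref{eq:V}. Finally $\alpha_p\to\alpha\in(0,\infty]$ when $\eps_p=\beps_p$, so Theorems~\ref{thm:H} and~\ref{thm:C} give (i) and (ii).
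\end{proof}

\subsection{Trees conditioned on their size}

\begin{corollary}\label{cor:cond}
Let $\eps_p=\beps_p$ and $\alpha<\infty$, and assume that the support of $\xi$ has greatest common divisor $1$. For one tree conditioned to have $p$ individuals,
\[ \eps_p\max_{n<p}|\H(n)-\alpha\cH(n)|\Rightarrow0\iff p\P(\eps_p\pi^*>1)\to0 . \]
\end{corollary}

\begin{proof}
We use a standard transfer argument. By the cycle lemma~\cite[Section~6.1]{Pitman}, the sticks of the conditioned tree are a random cyclic shift of a \emph{bridge}, that is, of $\omega_0,\dots,\omega_{p-1}$ conditioned on $S(p)=-1$. Cut the bridge into two halves. With respect to i.i.d.\ sticks, a half of length $k$ has density $f_p(S(k))$, where
\[ f_p(x)=\P(S(p-k)=-1-x)/\P(S(p)=-1). \]
By the local limit theorem~\cite[Section~8.4]{BGT} and the positivity of the stable density, $f_p$ is bounded above, and bounded away from $0$ on each set $\{|x|\le La_p\}$, uniformly in large $p$.

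Put $D=\H-\alpha\cH$. For a block of consecutive sticks, let $\Theta$ be the maximum of $|D(n)-D(r)|$ over the pairs of individuals of the block such that $r$ is $n$ or an ancestor of $n$. It depends only on the sticks of the block, and it increases with the block. Assume the tail condition. By Corollary~\ref{cor:fixed}, \eqref{eq:H} and the upper bound on $f_p$, both $\eps_p\Theta$ and $\eps_p\max\pi(\cP_n)$ vanish on each half. The conditioned tree consists of at most three blocks, each contained in a half. An ancestral line splits accordingly into at most three pieces, joined by single edges. Hence $\eps_p\max|D|\Rightarrow0$.

If the tail condition fails, then along a subsequence $[p/2]$ i.i.d.\ sticks contain one with $\eps_p\pi(\cP_n)>1$, with probability bounded away from $0$. By the tightness of $S([p/2])/a_p$ and the lower bound on $f_p$, so does the conditioned tree. At such a stick, $\eps_pD$ jumps by at least $1-\alpha\eps_p$.
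\end{proof}

If $p\P(\eps_pV^*>1)\to0$, the bound on $f_p$ also gives $\eps_p\max V_n\Rightarrow0$. The rescaled chronological tree is then at vanishing Gromov--Hausdorff distance from the genealogical tree with edges of length $\alpha\eps_p$. By Duquesne's theorem~\cite{Duquesne}, it converges to a multiple of the stable tree.

\subsection{The binary, homogeneous universality class}
Let $\mu$ be a random point measure on $(0,\infty)$, independent of $V^*$, with $\mu(t):=\mu(0,t]$ finite for all $t$. Let $\cP^*$ be the restriction of $\mu$ to $(0,V^*]$, and $F(x)=\P(V^*>x)$.

\begin{condition}{B}
We have $\E(\xi)=1$, and $F$ is regularly varying with index $-\gamma$, where $\gamma\in(1,2)$. For some $\kappa>0$, we have $\mu(t)/t\to1/\kappa$ in probability and $\P(\kappa\xi>x)\sim F(x)$.
\end{condition}

Assumption~A of~\cite{SS3} implies Condition~B: the last property is~\cite[Lemma~4.1]{SS3}, and the others are part of that assumption. Choose $a_p$ with $pF(a_p)\to1$ and take $\eps_p=1/a_p$. For a path $X$, write $\underline X(t)=X(t)-\inf_{[0,t]}X$. The convergences below are proved in~\cite{SS3} for finite-dimensional distributions, and are conjectured there to be functional.

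\begin{theorem}\label{thm:binary}
Under Condition~\textnormal{B}, $\sup_{s\le t}|\H_p(s)-\kappa\underline S_p(s)|\Rightarrow0$ for every $t$. Hence $(\H_p,\underline S_p)\Rightarrow(\kappa\underline S_\infty,\underline S_\infty)$ in the $J_1$ topology. Jointly, $\C_p\Rightarrow\kappa\underline S_\infty(\,\cdot\,/2\E(V^*))$ in the $M_1$ topology.
\end{theorem}

We refer to~\cite{Whitt} for the $M_1$ topology. It cannot be replaced by $J_1$ here, since $\C_p$ is continuous and its limit is not.

\begin{proof}
Let $s_1\le\dots\le s_\xi$ be the atoms of $\cP^*$. We apply Proposition~\ref{prop:line} with $y_i=s_i/a_p$ and $z_i=\kappa(i-1)/a_p$. Then $B(n)=\H(n)/a_p$. Also $B'(n)=\kappa\underline S(n)/a_p$, because $\underline S(n)$ counts the children of strict ancestors of $n$ which are visited after $n$. Put
\[ W=\sup_{s\le V^*}|\kappa\mu(s)-s| \quad\text{and}\quad X=V^*\vee\kappa\xi . \]
Then $a_p|y_i-z_i|\le W\le X$. By Karamata's theorem,
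\begin{equation}\label{eq:Karamata}
\E\big[X(1\wedge X/y)\big]\le CyF(y),\qquad y\ge1 .
\end{equation}

\smallskip
\noindent\textit{Assumption} (a). Since $\mu(\cdot)$ is monotone, $a_p^{-1}\sup_{s\le La_p}|\kappa\mu(s)-s|\Rightarrow0$ for every $L$. By independence,
\[ \limsup_p\,p\,\P(W>\eta a_p,\ V^*>\eta a_p)\le\lim_ppF(La_p)=L^{-\gamma}, \]
and $L$ is arbitrary. If $V^*\le\eta a_p$, then $W>\eta a_p$ forces $\kappa\xi>\eta a_p$. Now $p\P(\kappa\xi>\eta a_p)\to\eta^{-\gamma}$, while for every $\eta'>\eta$,
\[ p\,\P(\kappa\xi>\eta a_p,\ V^*>\eta a_p)\ge pF(\eta'a_p)\,\P\big(\kappa\mu(\eta'a_p)>\eta a_p\big)\to(\eta')^{-\gamma}. \]
Hence $p\P(\kappa\xi>\eta a_p,V^*\le\eta a_p)\to0$, and so $p\P(W>\eta a_p)\to0$.

\smallskip
\noindent\textit{Assumption} (b). It suffices to show that $(p/a_p)\,\E[\xi(1\wedge W/a_p)]\to0$, since this bounds $\beps_p^{-1}\E[1\wedge|Y_1-Z_1|]$. By~\eqref{eq:Karamata}, the events $\{\xi>La_p\}$ and $\{W\le\eta a_p\}$ contribute in the limit at most $C'L^{1-\gamma}$ and $C'\eta^{2-\gamma}$. The rest contributes at most $Lp\P(W>\eta a_p)\to0$. Let $L\to\infty$ and $\eta\to0$.

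\smallskip
\noindent\textit{Assumption} (c). By optional stopping, $S$ exceeds $x$ before hitting $-1$ with probability at most $1/x$. This deals with $B'$. By~\eqref{eq:tail-xi}, $\psi(j)\ge cF(2^j)$ for all $j\ge1$. Since $\gamma>1$, Potter's bounds and~\eqref{eq:Karamata} give a constant $L$ such that, for all $j\ge1$ and $y=L2^j$,
\[ F(y)\le\psi(j)\quad\text{and}\quad\E\big[\xi(1\wedge V^*/y)\big]\le2^j\psi(j). \]
Thus $\ell(0,j)\le L2^j$ and $d(j)\le L2^j$. Theorem~\ref{thm:height} gives $h(n)=O(2^n)$, that is, $\P(M>x)=O(1/x)$. This deals with $B$, and the assertions on $\H_p$ are proved.

\smallskip
For the contour, let $e_n=\H(n)+V_n-\H(n+1)$ be the length of the $n$th descent. Since $\underline S(n+1)-\underline S(n)\ge|\cP_n|-1$,
\[ 0\le e_n\le\big|V_n-\kappa|\cP_n|\big|+\kappa+2\max_{k\le n+1}|\H(k)-\kappa\underline S(k)| . \]
As $|V^*-\kappa\xi|\le W$, we get $\max_{n\le pt}e_n/a_p\Rightarrow0$. On $[K_n,K_{n+1}]$, the path $\C$ is within $2e_n$ of the linear interpolation of the points $(K_n,\H(n))$. By the law of large numbers and $a_p=o(p)$, \eqref{eq:K} holds with $\beta=\E(V^*)$. So the rescaled step function through these points converges in $J_1$ to the announced limit. The rescaled mesh tends to $0$, so the linear interpolation has the same limit in $M_1$.
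\end{proof}

\section{Two examples with a sharp threshold}\label{sec:examples}

\subsection{One late child}
We return to the last family of~\cite[Section~8]{SS1}. Let $\E(\xi)=1$ and $\P(\xi>x)\sim cx^{-\gamma}$ with $\gamma\in(1,2)$, and take $\eps_p=\beps_p=p^{1/\gamma-1}$. When $\xi\ge1$, let $\cP^*=(\xi-1)\delta_1+\delta_{\xi^\rho}$, where $0<\rho<\gamma$. Then $\alpha<\infty$, so the finite-dimensional distributions of $\H_p$ converge by~\cite[Theorem~4.1]{SS1}. Since $p\P(\eps_p\pi^*>1)\sim cp^{1-(\gamma-1)/\rho}$, Corollary~\ref{cor:fixed} shows that the convergence is functional if and only if $\rho<\gamma-1$.

\subsection{Failure of tightness without a macroscopic edge}
Let $\xi$ be uniform on $\{0,2\}$, so that $\psi(j)=2^{-2j-1}$, and take $\eps_p=\beps_p=p^{-1/2}$. Let $2\le y_p=o(\sqrt p)$. Independently of $\xi$, let $V^*_p$ equal $y_p$ with probability $p^{-1/2}$ and $1$ otherwise, and put $\cP^*_p=\xi\delta_{V^*_p}$. Then $V^*_p\to1$ in $L^1$ and $\alpha_p\to1$. The finite-dimensional distributions of $\H_p$ and $\C_p$ converge, by~\cite[Theorem~4.1]{SS1} and Theorem~\ref{thm:fdd}. All edges are $o(\sqrt p)$, so~\ref{A1} and~\eqref{eq:V} hold.

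Let $L=\log_2\sqrt p$ and $z_j=L-1-j$. For $1\le y<y_p$ we have $\E[1\wedge2^{-i}\cP^*_p(y,\infty)]=2^{-L-(i\vee1)}$. Therefore
\[ \ell_p(i,j)=y_p\ \text{ if }\ z_j<\tfrac12z_{i\vee1},\qquad\ell_p(i,j)\le1\ \text{ otherwise}. \]
As $j$ runs from $0$ to $n_p$, $z_j$ decreases by unit steps from $L-1$ to a value in $[-1,0)$. The largest number of terms equal to $y_p$ in a chain~\eqref{eq:Lambda} is thus of order $\log L$, and the other terms add up to at most $L$. By Theorems~\ref{thm:H} and~\ref{thm:C}, each of $\H_p$ and $\C_p$ converges in the functional sense if and only if
\[ y_p=o\Big(\frac{\sqrt p}{\log\log p}\Big). \]
So the criterion of~\cite{JM,Marzouk}, that no edge be macroscopic, does not extend to triangular arrays, even for binary Bellman--Harris forests.

\end{document}
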